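# DIOPHANTINE APPROXIMATION ON AN ELLIPTIC CURVE: A SHORT PROOF OF FARHI'S BOUNDS

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Notation and results. 3. Local parametrization of $E$. 4. A linear combination of small height. 5. The auxiliary function. 6. Translate of the auxiliary function. 7. Extrapolation. 8. Height inequality à la Vojta. 9. Height inequality à la Mumford. 10. Proof of Theorem 2.1 and Corollary 2.2. 11. Formulary.

## 1. Introduction

The purpose of this note is to give a short proof, with better bounds, of the three main theorems of Farhi [F2], announced in [F1]. They count the exceptional points in the following theorem when the variety is an elliptic curve and the subvariety is its origin.

**Theorem** (Faltings [Fal, Theorem 2]). *Let $X$ be a subvariety of an abelian variety $A$ over a number field $K$. Let $v$ be a place of $K$, $H$ an ample multiplicative height, and $\varepsilon>0$. Only finitely many $x\in A(K)\setminus X$ are at $v$-adic distance less than $H(x)^{-\varepsilon}$ from $X$.*

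Related quantitative results are due to Gross and Silverman [GS] and, for abelian varieties, to Pégourié-Gonnard [PG].

Like Farhi, we combine an inequality in the style of Vojta [V] with one in the style of Mumford [M]. The main change is in the first. We show that *approximations with widely spaced heights are linearly independent*, a statement I have not found in the literature. It removes the covering of the Mordell–Weil space by cones and the optimization of the number of auxiliary variables. In rank $r$, at most $r+1$ variables are needed, so the classical lemma of Roth can replace the product theorem on $E^m$. We also need no intersection numbers, Hilbert polynomials or division polynomials.

Several devices are borrowed. The parameter $X/Y$, the translation of the auxiliary form by an addition law, and the comparison of two Taylor expansions come from [F2], and the form in §9 is a variant of one used there. Reaching Roth's lemma through a norm follows Bombieri [B1]. The rounding in §4 is akin to a reduction in [B2]. Sorting solutions into height intervals goes back to Davenport and Roth [DR].

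Besides the basic theory of heights and the Mordell–Weil theorem, we quote four standard results: Siegel's lemma, Roth's lemma, an addition formula, and the comparison between the Weil and Néron–Tate heights.

## 2. Notation and results

Let $E\subset\mathbb P_2$ be the elliptic curve
$$Y^2Z=4X^3-g_2XZ^2-g_3Z^3$$
over a number field $K$, with origin $0=(0:1:0)$, and suppose that $E(K)$ has rank $r\ge1$. The absolute values $|\cdot|_v$ extend the usual ones of $\mathbb Q$, and $\nu_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. We write $h$ for the absolute logarithmic Weil height, and $\hat h(x)=\lim h(nx)/n^2$. The space $V=E(K)\otimes\mathbb R$ is Euclidean for $|x|=\hat h(x)^{1/2}$. Put
$$m_v=\log\max(1,|g_2|_v,|g_3|_v),\qquad \eta=\sum_v\nu_vm_v,\qquad \mu=\eta+5 .$$
For $v$ finite let $c_v=0$ and $\alpha_v=e^{m_v}$. For $v$ infinite let $c_v=16$ and $\alpha_v=8e^{m_v}$. Then
$$\sum_v\nu_v\log\alpha_v\le\mu,\qquad |h-\hat h|\le2\mu\ \text{ on }E(K).\tag{2.1}$$
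The second inequality is recalled in §11.3.

**Local lengths.** For a polynomial $P$, let $\|P\|_v$ be the maximum ($v$ finite) or the sum ($v$ infinite) of the absolute values of its coefficients. For a triple of polynomials, take the largest of the three values. Put $\ell(P)=\sum_v\nu_v\log\|P\|_v$. If $P\ne0$ has $N$ coefficients and $h(P)$ is their projective height, then $h(P)\le\ell(P)\le h(P)+\log N$.

A *form* is a polynomial over $K$ in triples $\underline X_i=(X_i,Y_i,Z_i)$, homogeneous in each triple. The norms are submultiplicative. So for a form $F$ of multidegree $(D_1,\dots,D_m)$ and triples $\Psi_i$,
$$\|F(\Psi_1,\dots,\Psi_m)\|_v\le\|F\|_v\prod_i\|\Psi_i\|_v^{D_i}.\tag{2.2}$$

**The system of inequalities.** For $x=(X:Y:Z)$ put
$$\operatorname{dist}_v(x,0)=\frac{\max(|X|_v,|Z|_v)}{\max(|X|_v,|Y|_v,|Z|_v)}.$$
If this is less than $1$, then $x=(u:1:z)$ and the distance equals $\max(|u|_v,|z|_v)$.

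Fix $0<\varepsilon\le1$, a finite set $S$ of places, and reals $\lambda_v\ge0$ with $\sum_{v\in S}\nu_v\lambda_v=1$. Put $\lambda_v=0$ outside $S$. For $R\ge0$, let $\mathcal A(R)$ be the set of $x\in E(K)$ such that
$$\operatorname{dist}_v(x,0)<\exp\{-\lambda_v(\varepsilon h(x)+R)-2m_v-c_v\}\qquad(v\in S).$$
The set $\mathcal A=\mathcal A(0)$ contains every $\mathcal A(R)$ and is stable under $x\mapsto-x$.

**Theorem 2.1 (Main theorem).** *The number of $x\in\mathcal A$ with $h(x)\ge8(\eta+5)/\varepsilon$ is at most*
$$48\,(1+|\log\varepsilon|)\,\bigl(54\,\varepsilon^{-1/2}\bigr)^r .$$

**Corollary 2.2** (Theorems 2.1, 2.2 and 2.3 of [F2]).

(i) *If $\varepsilon<1/15788$ and $R_1=56(\eta+5)\varepsilon^{-1-183/\log|\log\varepsilon|}$, then $\#\mathcal A(R_1)\le N_1$, where*
$$N_1=34\,\varepsilon^{-1/2}\frac{|\log\varepsilon|^{3/2}}{(\log|\log\varepsilon|)^{1/2}}\Bigl[499\,\varepsilon^{-1/2}\exp\sqrt{|\log\varepsilon|\log|\log\varepsilon|}\Bigr]^r .$$

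(ii) *If $\varepsilon\le e^{-4/r}$ and $R_2=(\eta+5)\exp\{(\frac r4|\log\varepsilon|+2)(\log|\log\varepsilon|+\log r+16)\}$, then*
$$\#\mathcal A(R_2)\le2r^2\varepsilon^{-1/2}|\log\varepsilon|^2(\log r+\log|\log\varepsilon|+82)\bigl(499\,\varepsilon^{-1/2}\bigr)^r .$$

(iii) *If $\varepsilon<1/15788$ and $\hat h_{\min}$ is the least nonzero value of $\hat h$ on $E(K)$, then*
$$\#\mathcal A\le\#E(K)_{\rm tor}\Bigl(1+15(\eta+4)^{1/2}\,\varepsilon^{-\frac12-\frac{92}{\log|\log\varepsilon|}}\,\hat h_{\min}^{-1/2}\Bigr)^r+N_1 .$$

Here is the plan. Suppose that some points of $\mathcal A$ with widely spaced heights are linearly dependent. Rounding the relation gives a point $y=b_1x_1+\dots+b_{m-1}x_{m-1}+x_m$ of much smaller height than $x_m$ (§4). A polynomial in $x_1,\dots,x_{m-1},y$ can therefore have large degree in $y$ at little cost in height. This supplies enough coefficients to make it vanish to high order at the origin (§5). The product formula then forces it to vanish to high order at $(-x_1,\dots,-x_m)$ (§§6–7), which Roth's lemma forbids (§8).

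Hence the large heights occurring in $\mathcal A$ lie in $r+1$ intervals of bounded logarithmic length. The inequality of §7 also shows that points of $\mathcal A$ are far apart in $V$ (§9), and a volume argument completes the count (§10).

## 3. Local parametrization of $E$

For a power series $f=\sum f_kt^k$ in $t=(t_1,\dots,t_m)$ and radii $s=(s_1,\dots,s_m)$, let $\|f\|_{v,s}$ be the supremum ($v$ finite) or the sum ($v$ infinite) of the numbers $|f_k|_vs^k$. This norm is submultiplicative. A single radius stands for $m$ equal radii. Put $\rho_v=1/\alpha_v\le1$.

**Lemma 3.1.** *There is a series $\zeta\in tK[[t]]$ with $\zeta=4t^3-g_2t\zeta^2-g_3\zeta^3$ and $\|\zeta\|_{v,\rho_v}\le\rho_v$ for all $v$. If $(u:1:z)\in E(K)$ and $|u|_v,|z|_v<\rho_v$, then $z=\zeta(u)$ in $K_v$.*

**Proof.—** Iterate the map $\zeta\mapsto4t^3-g_2t\zeta^2-g_3\zeta^3$, starting from $0$. The iterates converge $t$-adically. The bound is preserved at each step, because $\alpha_v\rho_v^3\le\rho_v$.

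Next, $z'=\zeta(u)$ converges and $|z'|_v\le|u|_v$. Subtracting the equations for $z$ and $z'$ gives
$$(z-z')\bigl(1+g_2u(z+z')+g_3(z^2+zz'+z'^2)\bigr)=0 .$$
The second factor differs from $1$ by less than $\alpha_v\rho_v^2\le1$, so $z=z'$. ∎

The function $t=X/Y$ is a local parameter at $0$, and its poles are the points of order $2$. For a form $G$, let $\widetilde G=\sum g_kt^k$ be the series obtained by setting $\underline X_i=(t_i,1,\zeta(t_i))$. With $|k|=\sum k_i$, the lemma gives
$$\|\widetilde G\|_{v,\rho_v}\le\|G\|_v,\qquad\text{and so}\qquad|g_k|_v\le\alpha_v^{|k|}\|G\|_v .\tag{3.1}$$

Given weights $h_1,\dots,h_m>0$, the *order* of a series $\sum f_kt^k$ is the least value of $\sum k_ih_i$ with $f_k\ne0$. It cannot decrease when each $t_i$ is replaced by a series in $t_i$ without constant term.

For a function $f$ on $E^m$ regular at $\mathbf p=(p_1,\dots,p_m)$, define $\operatorname{ord}_{\mathbf p}f$ by expanding $f$ in local parameters at the $p_i$, one on each factor. This does not depend on the parameters, so it is compatible with translations. It cannot decrease on multiplication by a regular function, and it is unchanged on multiplication by a unit. The order of a form is defined by dehomogenizing. In particular, $\operatorname{ord}_{\mathbf 0}G$ is the order of $\widetilde G$.

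## 4. A linear combination of small height

For an integer $n\ge2$ put
$$\kappa=4n/\varepsilon,\qquad L=(2\kappa)^n,\qquad C=L^{(n+1)2^n}.\tag{4.1}$$
Then $L\ge\max(256,\,4\kappa^n,\,2^{n+3}n)$ and $C\ge L^{4n+4}$. In §§4–6 we make the following hypothesis.

**(H)** *The points $x_1,\dots,x_n\in\mathcal A$ are linearly dependent in $V$, and their heights $h_i=h(x_i)$ satisfy $h_1\ge C\mu$ and $h_{i+1}\ge Ch_i$ for $i<n$.*

Orders are taken with the weights $h_i$. Note that $\sum1/h_i\le2/h_1$. By (2.1), $0<|x_i|^2\le2h_i$.

**Lemma 4.1.** *There are an index $m$ with $2\le m\le n$ and integers $b_1,\dots,b_m$, with $b_m=1$ and $|b_i|\le2L^{n-1}\sqrt{h_m/h_i}$, such that $y=b_1x_1+\dots+b_mx_m$ has infinite order and $h(y)\le h_m/L$.*

**Proof.—** Take a nontrivial real relation $\sum\gamma_ix_i=0$. Choose $m$ to maximize $|\gamma_m|\sqrt{h_m}\,L^m$, and scale so that $\gamma_m=1$. Then $|\gamma_i|\sqrt{h_i}\le L^{m-i}\sqrt{h_m}$ for all $i$.

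For $i<m$, take any integer $b_i$ with $|b_i-\gamma_i|\le1$. It satisfies the stated bound. In $V$ we have
$$y=\sum_{i<m}(b_i-\gamma_i)x_i-\sum_{i>m}\gamma_ix_i ,$$
and the term of index $i$ has norm at most $L^{-|i-m|}\sqrt{2h_m}$. Hence
$$h(y)\le\frac{8h_m}{(L-1)^2}+2\mu\le\frac{h_m}L .$$
This excludes $m=1$, for which $y=x_1$. Finally, there are at least two choices for $b_1$, and at most one of them makes $y$ a torsion point. ∎

We write $\mathbf x=(x_1,\dots,x_m)$ and $\varphi(\mathbf p)=\sum b_ip_i$, so that $\varphi(\mathbf x)=y$. Lemma 11.1 gives a triple of forms $\Phi=(\Phi_X,\Phi_Y,\Phi_Z)$ that represents $\varphi$ and is nonzero at $\mathbf 0$. Since $2^{m+3}\le L$, it satisfies
$$\deg_{\underline X_i}\Phi\le e_i:=L^{2n-1}h_m/h_i,\qquad\|\Phi\|_v\le\alpha_v^{2e_1}.\tag{4.2}$$

## 5. The auxiliary function

Let $U$ be a real number, sufficiently large in terms of all the preceding data. Put
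$$D_i=\lfloor U/h_i\rfloor\quad(i<m),\qquad D_m=\lfloor LU/h_m\rfloor,\qquad\delta_i=2L^{2n}U/h_i\quad(i\le m).$$
Both $D_i$ and $D_me_i$ are at most $\delta_i/2$. Consequently
$$\sum_iD_i\le\delta_1,\qquad\|\Phi\|_v^{D_m}\le\alpha_v^{\delta_1}.\tag{5.1}$$

**Lemma 5.1** (Siegel's lemma; [BG, Corollary 2.9.9]). *A homogeneous linear system over $K$ with $N$ unknowns and at most $N/2$ equations has a nonzero solution of height at most $H+\log N+c(K)$. Here $H$ is the projective height of the family of all coefficients, and $c(K)$ depends only on $K$.*

**Proposition 5.2.** *There is a nonzero form $F$ of multidegree $(D_1,\dots,D_m)$, not involving the $Z_i$, with $\ell(F)\le3\mu\delta_1$ and the following property. The form*
$$Q=F(\underline X_1,\dots,\underline X_{m-1},\Phi)$$
*does not vanish identically on $E^m$, and*
$$\operatorname{ord}_{\mathbf 0}Q\ge\kappa U,\qquad\deg_{\underline X_i}Q\le\delta_i,\qquad\ell(Q)\le4\mu\delta_1 .$$

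**Proof.—** The number of coefficients of $F$ is $N=\prod(D_i+1)\ge LU^m/\prod h_i$. We ask that the coefficient of $t^k$ in $\widetilde Q$ vanish whenever $\sum k_ih_i<\kappa U$. For large $U$, the number of these linear equations is at most
$$\prod_i(\kappa U/h_i+1)\le2\kappa^nU^m\Big/\prod_ih_i\le N/2 .$$
Each such $k$ has $|k|\le\kappa U/h_1\le\delta_1$. By (3.1) and (5.1), the coefficients of the system have absolute value at most $\alpha_v^{2\delta_1}$ at every $v$. Lemma 5.1 gives $F\ne0$ with
$$\ell(F)\le2\mu\delta_1+2\log N+c(K)\le3\mu\delta_1,$$
since $\log N=O(\log U)$. The bounds for the degrees of $Q$ and for $\ell(Q)$ follow from (4.2), (2.2) and (5.1).

Let $F_0$ be the polynomial obtained from $F$ by setting every $Y_i=1$, and put
$$f(\mathbf p)=F_0\bigl(t(p_1),\dots,t(p_{m-1}),t(\varphi(\mathbf p))\bigr).$$
The rational function $f$ is nonzero, because $\mathbf p\mapsto(p_1,\dots,p_{m-1},\varphi(\mathbf p))$ is an automorphism of $E^m$. On $E^m$ we have
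$$Q=f\cdot Y_1^{D_1}\cdots Y_{m-1}^{D_{m-1}}\,\Phi_Y^{D_m}.\tag{5.2}$$
The form multiplying $f$ is nonzero at $\mathbf 0$, so $Q$ does not vanish identically. ∎

## 6. Translate of the auxiliary function

Let $A=(A_X,A_Y,A_Z)$ be the addition law of §11.1. Choose coordinate vectors $\underline x_i',\underline y'\in K^3$ for the points $-x_i$ and $-y$. Put
$$G=F\bigl(A(\underline X_1,\underline x_1'),\dots,A(\underline X_{m-1},\underline x_{m-1}'),A(\Phi,\underline y')\bigr).$$

**Proposition 6.1.** *We have*
$$\operatorname{ord}_{\mathbf x}G\ge\kappa U,\qquad\operatorname{ord}_{\mathbf 0}G\le\operatorname{ord}_{-\mathbf x}Q,\qquad\ell(G)\le(2n+1)U .$$

**Proof.—** Neither $y$ nor any $x_i$ has order $2$, so $f$ is regular at $-\mathbf x$ as well as at $\mathbf 0$. On $E^m$,
$$G=f(\mathbf p-\mathbf x)\cdot A_Y(\Phi,\underline y')^{D_m}\prod_{i<m}A_Y(\underline X_i,\underline x_i')^{D_i}.$$
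By (11.1), the form multiplying $f(\mathbf p-\mathbf x)$ is nonzero at $\mathbf 0$. Together with (5.2), this gives
$$\operatorname{ord}_{\mathbf x}G\ge\operatorname{ord}_{\mathbf 0}f=\operatorname{ord}_{\mathbf 0}Q\ge\kappa U,\qquad\operatorname{ord}_{\mathbf 0}G=\operatorname{ord}_{-\mathbf x}f\le\operatorname{ord}_{-\mathbf x}Q .$$
By (2.2), (11.1), (5.1) and the bound $h(y)\le h_m/L$,
$$\ell(G)\le\ell(F)+\sum_{i<m}D_i(3\mu+2h_i)+D_m\bigl(3\mu+2\ell(\Phi)+2h(y)\bigr)\le8\mu\delta_1+2mU .$$
Finally, $8\mu\delta_1\le16L^{2n}U/C\le U$. ∎

## 7. Extrapolation

This section does not assume (H). Its result is used in both §8 and §9.

**Proposition 7.1.** *Let $\mathbf x=(x_1,\dots,x_m)\in\mathcal A^m$, with $h_i=h(x_i)\ge2\mu/\varepsilon$ for all $i$. Let $G$ be any form that does not vanish identically on $E^m$. Then, for the weights $h_i$,*
$$\operatorname{ord}_{\mathbf x}G\le2\operatorname{ord}_{\mathbf 0}G+\ell(G)/\varepsilon .$$

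**Proof.—** Put $w=\operatorname{ord}_{\mathbf x}G$ and $w_0=\operatorname{ord}_{\mathbf 0}G$. Choose a coefficient $g_k\ne0$ of $\widetilde G$ with $\sum k_ih_i=w_0$. We claim that, at every place,
$$|g_k|_v\le\alpha_v^{2|k|}\,\|G\|_v\,e^{-\lambda_v\varepsilon(w-w_0)}.\tag{7.1}$$
If $\lambda_v=0$, this follows from (3.1).

Suppose that $\lambda_v>0$. Write $\rho=\rho_v$ and $s_i=\rho^2e^{-\lambda_v\varepsilon h_i}<\rho$. Let $\theta=1$ if $v$ is finite and $\theta=2$ otherwise. Since $e^{-2m_v-c_v}\le\rho^2$, the definition of $\mathcal A$ and Lemma 3.1 give $x_i=(u_i:1:\zeta(u_i))$ with $|u_i|_v\le s_i$. Expand over $K_v$ around $u=(u_1,\dots,u_m)$:
$$\widetilde G(u+T)=\sum_jf_jT^j .$$
This series has order at least $w$. Its norm at radius $\theta\rho^2$ is at most $\|G\|_v$, by (3.1) and the inequality $\|u_i+T_i\|_{v,\theta\rho^2}\le\rho$.

Now substitute back $T_i=t_i-u_i$. We have $\|t_i-u_i\|_{v,s}\le\theta\rho^2e^{-\lambda_v\varepsilon h_i}$, and only indices with $\sum j_ih_i\ge w$ occur. Therefore
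$$|g_k|_v\,s^k\le\|\widetilde G\|_{v,s}\le e^{-\lambda_v\varepsilon w}\|G\|_v .$$
As $s^k=\rho^{2|k|}e^{-\lambda_v\varepsilon w_0}$, this proves (7.1).

The product formula for $g_k$ now gives $\varepsilon(w-w_0)\le2\mu|k|+\ell(G)$. The hypothesis on the $h_i$ gives $2\mu|k|\le\varepsilon w_0$, and the result follows. ∎

## 8. Height inequality à la Vojta

**Theorem 8.1.** *Let $n\ge2$ and let $C$ be given by (4.1). If $x_1,\dots,x_n\in\mathcal A$ are linearly dependent in $V$ and $h(x_1)\ge C\mu$, then $h(x_{i+1})<Ch(x_i)$ for at least one $i<n$.*

We use Roth's lemma in its classical form, the one proved with Wronskians.

**Lemma 8.2** (Roth's lemma; [BG, Lemma 6.3.7]). *Let $P$ be a nonzero polynomial over $\overline{\mathbb Q}$ in $m$ variables, with partial degrees at most $d_1,\dots,d_m$, where the $d_i$ are positive integers. Let $\xi\in\overline{\mathbb Q}^m$ and $0<\sigma\le1/2$. Suppose that*
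$$d_{i+1}\le\sigma d_i\quad(i<m),\qquad\sigma\,d_i\,h(\xi_i)\ge h(P)+4md_1\quad(i\le m).$$
*Then $P$ has a nonzero Taylor coefficient at $\xi$ whose index $k$ satisfies $\sum k_i/d_i\le2m\sigma^{1/2^{m-1}}$.*

**Proof of Theorem 8.1.—** Suppose the conclusion fails. Then (H) holds, and §§4–6 apply. It suffices to prove that
$$\operatorname{ord}_{-\mathbf x}Q\le U.\tag{8.1}$$
Indeed, Propositions 6.1 and 7.1 then give $\kappa\le2+(2n+1)/\varepsilon$. This implies $4n\le2n+3$, which is false.

To prove (8.1), form the product over all $2^m$ choices of signs
$$\prod_{\pm}Q\bigl((X_1,\pm Y_1,1),\dots,(X_m,\pm Y_m,1)\bigr).$$
It is even in each $Y_i$. Replace $Y_i^2$ by $4X_i^3-g_2X_i-g_3$, whose norm at $v$ is at most $\alpha_v$. We obtain a polynomial $P(X_1,\dots,X_m)$. It is nonzero, since no factor vanishes identically on the irreducible variety $E^m$. Its partial degrees are at most $d_i=\lfloor2^{m+1}\delta_i\rfloor$, and
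$$h(P)\le2^m\ell(Q)+2^{m-1}\mu\sum_i\delta_i\le5\cdot2^m\mu\delta_1 .$$

Write $-x_i=(\xi_i:\beta_i:1)$. The equation of $E$ gives $h_i\le\frac32h(\xi_i)+\mu$, so $h(\xi_i)\ge h_i/2$. Take $\sigma=10n/C$. For large $U$ we have $d_i\ge2^m\delta_i$, and hence $d_{i+1}/d_i\le2/C\le\sigma$. Since $\delta_ih_i=\delta_1h_1$ and $\mu\ge5$, we also have
$$\sigma d_ih(\xi_i)\ge5n\mu\,2^m\delta_1\ge(5\mu+8m)\,2^m\delta_1\ge h(P)+4md_1 .$$
Thus Lemma 8.2 applies. From $\sigma\le L/C$ we get $\sigma^{1/2^{m-1}}\le L^{-2n-1}$. Moreover $d_ih_i\le2^{m+2}L^{2n}U$. So the index $k$ given by the lemma satisfies
$$\sum_ik_ih_i\le2^{m+2}L^{2n}U\cdot2mL^{-2n-1}\le U .$$

The function $X/Z-\xi_i$ is a local parameter at $-x_i$, because $2x_i\ne0$. Hence $P$, viewed on $E^m$, has order at most $U$ at $-\mathbf x$. Near that point it is the product of the dehomogenized $Q$ and a regular function. This proves (8.1). ∎

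## 9. Height inequality à la Mumford

**Theorem 9.1.** *Let $H\ge8\mu/\varepsilon$. If $x\ne x'$ are points of $\mathcal A$ with $h(x),h(x')\ge H$, then $\hat h(x-x')\ge\varepsilon H/4$.*

**Proof.—** Write $x-x'=(\xi:\beta:1)$, and consider the form $G=A_Y-\beta A_Z$ on $E^2$. It vanishes at $(x,-x')$, so its order there is at least $H$. By (11.1), it is nonzero at $\mathbf 0$. Proposition 7.1 and (2.1) give
$$\varepsilon H\le\ell(G)\le3\mu+\log2+h(\beta)\le6\mu+\hat h(x-x').$$
Since $6\mu\le3\varepsilon H/4$, the result follows. ∎

## 10. Proof of Theorem 2.1 and Corollary 2.2

We use the usual packing bound: a ball of radius $R$ in $V$ contains at most $(1+2R/d)^r$ points at mutual distances at least $d$. Indeed, the open balls of radius $d/2$ around these points are disjoint and lie in a ball of radius $R+d/2$.

### 10.1. Points of large height: proof of Theorem 2.1

Let $H_0=8\mu/\varepsilon$ and $H\ge H_0$. The points of $\mathcal A$ with $H\le h(x)\le eH$ satisfy $|x|\le2\sqrt H$, by (2.1). Their mutual distances are at least $\frac12\sqrt{\varepsilon H}$, by Theorem 9.1. So their number is at most
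$$(1+8\varepsilon^{-1/2})^r\le(9\varepsilon^{-1/2})^r .$$

Take $n=r+1$ in (4.1). As long as possible, let $H_i$ be the least height of a point of $\mathcal A$ that is at least $CH_{i-1}$. The minimum is attained by Northcott's theorem. Any $n$ points of $V$ are linearly dependent, so Theorem 8.1 shows that $H_n$ does not exist. All the heights to be counted therefore lie in at most $n$ intervals $[H_i,CH_i)$, with $i\ge0$.

Each of these is covered by $\lceil\log C\rceil$ intervals $[H,eH]$ with $H\ge H_0$. For $n\ge2$ we have $1+\log8n\le2n$ and $n^3(n+1)\le4\cdot3^n$. Hence
$$n\lceil\log C\rceil\le n^2(n+1)2^n\bigl(1+\log8n+|\log\varepsilon|\bigr)\le48\cdot6^r(1+|\log\varepsilon|).$$
Multiplying by $(9\varepsilon^{-1/2})^r$ proves the theorem. ∎

### 10.2. Points of small height: proof of Corollary 2.2

Let $N_0$ be the bound of Theorem 2.1. Since $1+|\log\varepsilon|\le2\varepsilon^{-1/2}$ and $r\ge1$,
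$$N_0+1\le97\,\varepsilon^{-1/2}(54\,\varepsilon^{-1/2})^r\le11\,\varepsilon^{-1/2}(499\,\varepsilon^{-1/2})^r .$$
This is at most the bound in (i), where $|\log\varepsilon|>9$. It is also at most the bound in (ii), where $r|\log\varepsilon|\ge4$.

A point $x\ne0$ of $\mathcal A(R)$ has the form $(u:1:z)$ with $z\ne0$. The product formula gives
$$-h(x)\le\sum_{v\in S}\nu_v\log|z|_v\le-R ,$$
so $h(x)\ge R$. Now $R_1\ge56\mu/\varepsilon$ and $R_2\ge\mu e^{32}\varepsilon^{-4r}$, and both exceed $8\mu/\varepsilon$. Thus $\mathcal A(R_1)$ and $\mathcal A(R_2)$ have at most $N_0+1$ elements, which proves (i) and (ii).

For (iii), it remains to count the points with $h(x)<8\mu/\varepsilon$. They satisfy $\hat h(x)\le10\mu/\varepsilon$. The packing bound, applied to the lattice $E(K)/E(K)_{\rm tor}$, shows that their number is at most
$$\#E(K)_{\rm tor}\Bigl(1+\sqrt{40\mu/(\varepsilon\hat h_{\min})}\Bigr)^r .$$
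Since $40(\eta+5)\le15^2(\eta+4)$, this proves (iii). ∎

## 11. Formulary

A triple of forms of the same multidegree *represents* a morphism $\psi:E^m\to E$ if its value at coordinate vectors of any $\mathbf p\in E^m$ is either zero or a coordinate vector of $\psi(\mathbf p)$.

### 11.1. An addition formula

Put
$$p=X_1Y_2+X_2Y_1,\qquad q=Y_1Z_2+Y_2Z_1,\qquad s=X_1Z_2+X_2Z_1,$$
$$a=g_2s+3g_3Z_1Z_2,\qquad b=4g_2X_1X_2+12g_3s+g_2^2Z_1Z_2,\qquad c=12X_1X_2-g_2Z_1Z_2 .$$
Addition on $E$ is represented by the following triple $A$ of bidegree $(2,2)$:
$$A_X=4p(Y_1Y_2+a)+qb,\qquad A_Y=4(Y_1^2Y_2^2-a^2)-bc,\qquad A_Z=4q(Y_1Y_2-a)+4pc .$$
This is one of the laws of Lange and Ruppert [LR], factored as in [RCB] after rescaling $Y$. Directly from the formulas,
$$A\bigl((0,1,0),(X,Y,Z)\bigr)=4Y\cdot(X,Y,Z),\qquad\|A\|_v\le\alpha_v^3 .\tag{11.1}$$
Indeed, at an infinite place the three norms are at most $106$, $481$ and $152$ times $e^{3m_v}$, and $8^3=512$.

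### 11.2. Formulas for a linear combination

**Lemma 11.1.** *Let $b_i$ be integers and let $B_i\ge\max(1,|b_i|)$. The morphism $\mathbf p\mapsto\sum_{i\le m}b_ip_i$ is represented by a triple $\Phi$, nonzero at $\mathbf 0$, with*
$$\deg_{\underline X_i}\Phi\le2^{m+1}B_i^2,\qquad\|\Phi\|_v\le\alpha_v^{2^{m+1}\sum B_i^2}.$$

**Proof.—** Say that a representing triple has *type* $d=(d_1,\dots,d_m)$ if it is nonzero at $\mathbf 0$, has degree at most $d_i$ in $\underline X_i$, and has norm at most $\alpha_v^{|d|-1}$ at every $v$. Suppose that $\Psi$ and $\Psi'$ represent homomorphisms and have types $d$ and $d'$. By (2.2) and (11.1), $A(\Psi,\Psi')$ represents their sum and has type $2(d+d')$.

In one variable, the triples $(0,1,0)$ and $(X,\pm Y,Z)$ have type $1$ and represent multiplication by $0$ and $\pm1$. An integer of absolute value at most $2^{k+1}$ is a sum of two integers of absolute value at most $2^k$. By induction, multiplication by $b$ has a representative of type $4^k$ whenever $|b|\le2^k$. In particular, multiplication by $b_i$ has one of type $4B_i^2$.

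Adding the $m$ terms takes $m-1$ further steps, which multiply each type by at most $2^{m-1}$. ∎

### 11.3. Comparison of the Weil and Néron–Tate heights

We use David's form [D, Lemme 3.4] of an estimate going back to Zimmer [Z]; the same estimate is quoted in [F2]. With $\eta'=\max(1,\eta)$, every $x\in E(K)$ satisfies
$$-\tfrac34\eta'-5\log2\le h(x)-\hat h(x)\le\tfrac32\eta'+8\log2 .$$
This implies the second inequality of (2.1).
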